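\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\title{Polynomials with the same maximum modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
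\maketitle

\begin{abstract}
Blumenthal's conjecture says that an entire function is determined, up to
rotations and reflections, by its maximum modulus $M_f(r)$. We prove it
for all polynomials with simple zeros, in every degree. We also prove it
for polynomials of degree $n$ without rotational symmetry that have at
least a fixed constant times $n^{4/5}$ distinct zeros. In both cases
$M_f$ on any one interval already determines $f$ among polynomials, apart
from an explicit quadratic family. For an arbitrary polynomial, $M_f$
determines $f$ up to finitely many equivalence classes. The proof turns
an equality of maximum moduli into a multiplicative relation between
inverse branches of logarithmic derivatives, and examines that relation
at the zeros of $f$.
\end{abstract}

\section{The problem and the results}\label{sec:introduction}

Given an entire function $f$ and a radius $r>0$, put
\[
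 M_f(r)=\max_{|z|=r}|f(z)|,\qquad
 \mathcal M_f(r)=\{z:|z|=r,\ |f(z)|=M_f(r)\},\qquad
 \nu_f(r)=\card\mathcal M_f(r).
\]
Let $f^\sharp(z)=\overline{f(\bar z)}$. We call $g$ \emph{equivalent} to
$f$ if $g(z)=\lambda f(\omega z)$ or $g(z)=\lambda f^\sharp(\omega z)$
with $|\lambda|=|\omega|=1$. Equivalent functions have the same maximum
modulus.

The converse statement is named after Blumenthal, who studied $M_f$ in
1907 \cite{Blumenthal}. It is Problem~2.15 in Hayman's collection
\cite{Hayman1967,HL}, where the polynomial case is singled out as open.
Hayman--Tyler--White \cite{HTW} proved it for polynomials with at most
four nonzero terms, and hence in degree at most three. See also
\cite{Hayman1951,COS} for earlier work on the function $M_f$.

A companion problem is to count the maximum points. Let $k$ be the gap
between the first two exponents of $f$. Hayman \cite{Hayman1951} showed
that $\nu_f(r)\le k$ for small $r$. Li \cite{Li} recently showed that
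$\nu_f(r)\le2k$ outside a locally finite set of radii, which answers a
question of Erd\H{o}s. We use the logarithmic-derivative correspondence
from Li's proof to compare two different polynomials.

The conjecture is immediate for monomials. Write any other nonzero
polynomial as
\begin{equation}\label{eq:f}
 f(z)=z^m\sum_{j=0}^na_jz^j
     =a_0z^m\prod_\alpha\Bigl(1-\frac z\alpha\Bigr)^{n_\alpha},
 \qquad a_0a_n\ne0,\quad n\ge1.
\end{equation}
Let $d$ be the number of distinct nonzero zeros $\alpha$. The
\emph{first gap}, \emph{last gap} and \emph{inner degree} are
\[
 k=\min\{j>0:a_j\ne0\},\qquad
 l=\min\{j>0:a_{n-j}\ne0\},\qquad
 \mu=\gcd\{j:a_j\ne0\}.
\]
Thus $\mu=1$ unless $|f|$ has a rotational symmetry.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $f$
be as in \eqref{eq:f}, and assume one of the following:
\begin{enumerate}
\item[\textup{(i)}] the nonzero zeros of $f$ are simple;
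\item[\textup{(ii)}] $d^5>C\mu n^4$;
\item[\textup{(iii)}] $d^3>108\min(k,l)\,n^2$;
\item[\textup{(iv)}] $\min(k,l)=1$.
\end{enumerate}
Then every entire function $g$ with $M_g=M_f$ is equivalent to $f$.
Without any of these assumptions, the entire functions $g$ with
$M_g=M_f$ form finitely many equivalence classes.
\end{theorem}

In the first three cases much less information is needed. Say that $f$
has \emph{quadratic type} if $n$ is even and
$f(z)=z^m(a_0+a_{n/2}z^{n/2}+a_nz^n)$, where $a_{n/2}$ may vanish.

\begin{theorem}\label{thm:interval}
Suppose that $f$ satisfies \textup{(i)} and does not have quadratic type,
or that $f$ satisfies \textup{(ii)} or \textup{(iii)}. If $g$ is a
polynomial and $M_g(r)=M_f(r)$ for infinitely many $r$, then $g$ is
equivalent to $f$.
\end{theorem}

The quadratic exception is necessary here, and condition (iii) is sharp
apart from its constant (Examples~\ref{ex:quadratic} and~\ref{ex:sharp}).

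\begin{corollary}\label{cor:few}
Blumenthal's conjecture holds for every polynomial \eqref{eq:f} with $N$
nonzero terms and $n/\mu>CN^5$.
\end{corollary}

\begin{proof}
A Vandermonde determinant shows that the functions $(z\,d/dz)^if$,
$0\le i<N$, have no common nonzero zero. Hence $n_\alpha<N$ and
$d\ge n/N$, so (ii) holds.
\end{proof}

Comparing $f$ with itself also counts its maximum points.

\begin{corollary}\label{cor:count}
If $f$ satisfies \textup{(i)}, \textup{(ii)} or \textup{(iii)}, then
$\nu_f(r)\in\{\mu,2\mu\}$ for all but finitely many $r>0$.
\end{corollary}

For these polynomials, the corollary replaces Li's $2k$ by its divisor
$2\mu$. Its case of small $r$ is the conjecture of
Evdoridou--Pardo-Sim\'on--Sixsmith \cite[Conjecture~1.6]{EPS}, who proved
it in degree at most three and under a genericity condition on the
arguments of the coefficients.

\begin{remark}[Scope]\label{rem:scope}
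We do not prove Blumenthal's conjecture for every polynomial;
Section~\ref{sec:scope} describes what is left. The statements under
condition (ii) use a theorem of Neftin--Zieve \cite{NZ}, which depends on
the classification of finite simple groups. The other statements do not.
\end{remark}

We first show that an equality of maximum moduli yields an identity
$z_1z_2=z_3z_4$ between four algebraic functions. At the zeros of $f$,
their logarithmic derivatives are proportional to multiplicities. For
simple zeros this forces a certain rational function to vanish more often
than its degree allows. For multiple zeros, B\'ezout's theorem shows
that any two of the four functions are proportional or have large degree
over each other. That leaves too few multiplicatively independent
branches when $d$ is large. The remaining assertions come from the
limits $r\to0$ and $r\to\infty$.

\section{Maximum curves and multiplicative relations}\label{sec:relations}

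For $f$ as in \eqref{eq:f}, set
\[
 A_f(z)=\frac{zf'(z)}{f(z)}=m+\sum_\alpha\frac{n_\alpha z}{z-\alpha}.
\]
This rational function has degree $d$ and simple poles. It takes the
value $m$ at $0$ with multiplicity $k$, and the value $m+n$ at $\infty$
with multiplicity $l$. It determines $f$ up to a constant factor. The
polynomials $f$ and $f^\sharp$ have the same $m,n,d,k,l$ and $\mu$.

\begin{lemma}\label{lem:curves}
Finitely many radii divide $(0,\infty)$ into open intervals on each of
which the following holds. The set $\mathcal M_f(r)$ consists of a fixed
number of points $z(r)$, each real analytic in $r$, and
\begin{equation}\label{eq:slope}
 A_f(z(r))=\frac{rM_f'(r)}{M_f(r)}.
\end{equation}
The derivative of the right side does not vanish.
\end{lemma}

\begin{proof}
On each circle $|f|^2$ is a trigonometric polynomial of degree $n$, so
$\nu_f(r)\le n$. The set of pairs $(r,z)$ with $z\in\mathcal M_f(r)$ is
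semialgebraic. Cell decomposition, and the analyticity of semialgebraic
functions of one variable off a finite set, give the curves $z(r)$; see
\cite[Chapter~2]{BCR}.

The angular derivative of $\log|f|$ is $-\operatorname{Im}A_f$, so
$A_f(z(r))$ is real. Therefore
\[
 \frac{M_f'(r)}{M_f(r)}
 =\operatorname{Re}\Bigl(A_f(z(r))\frac{z'(r)}{z(r)}\Bigr)
 =\frac{A_f(z(r))}{r}.
\]
Since $A_f$ takes each value finitely often, \eqref{eq:slope} is constant
on no subinterval. Its derivative is semialgebraic and so has finitely
many zeros, which we add to the dividing radii.
\end{proof}

Now take two non-monomial polynomials $f,g$, and put
\[
 A_1=A_f,\qquad A_2=A_{f^\sharp},\qquad A_3=A_g,\qquad A_4=A_{g^\sharp}.
\]
Let $L$ be the splitting field over $\C(p)$ of the four equations
$A_i(z)=p$. It is the field of meromorphic functions on a compact Riemann
surface $X$, and $p:X\to\Chat$ is a branched Galois covering. A
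\emph{relation} between $f$ and $g$ is a quadruple of elements of $L$
satisfying
\begin{equation}\label{eq:relation}
 A_i(z_i)=p\quad(1\le i\le4),\qquad z_1z_2=z_3z_4.
\end{equation}
It is \emph{trivial} if $z_3/z_1=z_2/z_4$ or $z_4/z_1=z_2/z_3$ is
constant. This condition is symmetric in $f$ and $g$.

Suppose that $M_f=M_g$ on an interval $I$ where Lemma~\ref{lem:curves}
applies to both polynomials. Let $z(r)$ and $w(r)$ be maximum curves of
$f$ and $g$. The function $p(r)=rM_f'(r)/M_f(r)$ is an analytic parameter
on $I$. Shrink $I$ until $p(I)$ contains no branch value of $X$, and lift
$p(r)$ to a path $x(r)$ in $X$. Along this path, the roots of $A_i(z)=p$
in $L$ supply all analytic solutions of that equation. By
\eqref{eq:slope}, there are therefore roots $z_i\in L$ with
\begin{equation}\label{eq:lift}
 (z_1,z_2,z_3,z_4)(x(r))
 =\bigl(z(r),\overline{z(r)},w(r),\overline{w(r)}\bigr).
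\end{equation}
Both products in \eqref{eq:relation} equal $r^2$ on the path, so these
roots form a relation.

If it is trivial, then $w=\omega z$ or $\bar w=\omega z$ on $I$, with
$|\omega|=1$. Hence $A_3(\omega z)=A_1(z)$ or $A_4(\omega z)=A_1(z)$
identically. Accordingly,
\begin{equation}\label{eq:trivial}
 g(\omega z)=\lambda f(z)\qquad\text{or}\qquad
 g^\sharp(\omega z)=\lambda f(z),
\end{equation}
and $|\lambda|=1$ because $M_f=M_g$ on $I$.

\begin{lemma}\label{lem:relation}
Let $g$ be a polynomial not equivalent to $f$.
\begin{enumerate}
\item[\textup{(a)}] If $M_g(r)=M_f(r)$ for infinitely many $r$, then $g$
is non-monomial and there is a nontrivial relation between $f$ and $g$.
\item[\textup{(b)}] If $M_g=M_f$ everywhere, there is a nontrivial
relation whose four functions have a common zero. There is also one whose
four functions have a common pole.
\end{enumerate}
\end{lemma}

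\begin{proof}
The set where $M_g=M_f$ is semialgebraic, so it contains an interval.
There $rM_g'/M_g$ is nonconstant, so $g$ is not a monomial. The relation
\eqref{eq:lift} is nontrivial by \eqref{eq:trivial}.

For (b), take $I=(0,r_0)$ with $r_0$ small. As $r\to0$, we have
$p(r)\to m$, and the path $x(r)$ converges to a point of the finite fiber
over $m$. All four functions vanish there by \eqref{eq:lift}. An interval
$(r_0,\infty)$ gives a common pole in the same way.
\end{proof}

\section{Divisors and multiplicities}\label{sec:divisors}

Fix a relation. The group $G=\Gal(L/\C(p))$ acts on $X$, with
$(\gamma z)(\gamma x)=z(x)$. It is transitive on each fiber of $p$ and on
the roots of each equation $A_i(z)=p$. Let $H_i$ be the subgroup fixing
$z_i$. Then $z_i$ has degree $|H_i|=|G|/\deg A_i$ on $X$, and its fibers
are the orbits of $H_i$. Let $Z_i$ and $P_i$ be its divisors of zeros and
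poles.

The zeros of $z_1$ and $z_2$ lie over $p=m$, and their poles lie over
$p=m+n$. No cancellation occurs in $z_1z_2$, which thus has degree
$2|G|/d$. The same reasoning applies to $z_3z_4$. It follows that
\emph{$f$ and $g$ have the same $m$, $n$ and $d$}, and that
\begin{equation}\label{eq:divisors}
 Z_1+Z_2=Z_3+Z_4,\qquad P_1+P_2=P_3+P_4.
\end{equation}
Let $k_i,l_i$ be the gaps belonging to $A_i$, so $k_1=k_2=k$, $k_3=k_4$,
and likewise for $l$. At a zero or pole $x$ of $z_i$, respectively,
\begin{equation}\label{eq:orders}
 \ord_xz_i=\frac{\ord_x(p-m)}{k_i},\qquad
 \ord_xz_i=-\frac{\ord_x(p-m-n)}{l_i}.
\end{equation}

We also need the fiber over $p=\infty$. Let $u,v$ be any two roots, each
of one of the equations $A_i(z)=p$. The two equations may coincide. Set
\[
 e=e(u,v)=[\C(u,v):\C(u)]=[\C(u,v):\C(v)]\le d.
\]
On the Riemann surface $Y$ of $\C(u,v)$, the functions $u,v$ have degree
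$e$, and $p$ has degree $de$. Since the poles of $A_i$ are simple, each
solution of $A_i(z)=p$ near $p=\infty$ is a power series in $1/p$, and it
is determined by its constant term. Thus $p$ has $de$ simple poles on
$Y$. At each of them,
\begin{equation}\label{eq:expansion}
 u=\alpha\Bigl(1+\frac{n_\alpha}{p}+O(p^{-2})\Bigr),\qquad
 v=\beta\Bigl(1+\frac{n_\beta}{p}+O(p^{-2})\Bigr),
\end{equation}
where $\alpha,\beta$ are nonzero zeros of the two polynomials concerned,
and $n_\alpha,n_\beta$ are their multiplicities in those polynomials.
Distinct poles give distinct pairs $(\alpha,\beta)$, because $u,v$
generate the field. Each $\alpha$ occurs at exactly $e$ poles, and so
does each $\beta$.

\section{Norms and simple zeros}\label{sec:simple}

\begin{proposition}\label{prop:simple}
Suppose that $d=n$ and that \eqref{eq:relation} is nontrivial. Then $f$
and $g$ have quadratic type, and the four functions $z_i$ have no common
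zero.
\end{proposition}

\begin{proof}
The equality $d=n$ holds for $g$ too, so the statement is symmetric. We
may assume that
\begin{equation}\label{eq:wlog}
 k_1+l_1\le k_3+l_3.
\end{equation}
For $j=2,3,4$, put $e_j=e(z_1,z_j)$. Write the norm of $z_j$ from
$\C(z_1,z_j)$ to $\C(z_1)$ as $R_j(z_1)$. The zeros and poles of the
rational function $R_j$ are the values of $z_1$ at the zeros and poles of
$z_j$. They lie in the disjoint sets $A_1^{-1}(m)$ and $A_1^{-1}(m+n)$,
respectively, so $\deg R_j=e_j$. Let $b_j\ge0$ be the order of the zero
of $R_j$ at $0$, and $c_j\ge0$ the order of its pole at $\infty$.

Taking norms from $L$ to $\C(z_1)$ in \eqref{eq:relation} gives
\[
 z^{|H_1|}R_2^{|H_1|/e_2}=R_3^{|H_1|/e_3}R_4^{|H_1|/e_4}.
\]
Comparison at $0$ and $\infty$ yields
\begin{equation}\label{eq:balance}
 1+\frac{b_2}{e_2}=\frac{b_3}{e_3}+\frac{b_4}{e_4},\qquad
 1+\frac{c_2}{e_2}=\frac{c_3}{e_3}+\frac{c_4}{e_4}.
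\end{equation}

For $j\in\{3,4\}$, consider
\[
 \Psi_j(z)=\frac{zR_j'(z)}{R_j(z)}-e_j.
\]
We claim that $\Psi_j\not\equiv0$. Otherwise $R_j$ is a multiple of
$z^{e_j}$. Then every zero of $z_j$ is a zero of $z_1$, and the same is
true of poles. The two functions have equal degree on $X$. By
\eqref{eq:orders}, this forces $k_1\ge k_3$, with equality only if
$Z_j=Z_1$. Likewise $l_1\ge l_3$, with equality only if $P_j=P_1$. Both
equalities hold by \eqref{eq:wlog}, so $z_j/z_1$ is constant. This
contradicts nontriviality and proves the claim.

The poles of $\Psi_j$ are simple, and they are the zeros and poles of
$R_j$ in $\Cs=\C\setminus\{0\}$. Hence $\deg\Psi_j\le2e_j-b_j-c_j$. On the
other hand, at a nonzero zero $\alpha$ of $f$, \eqref{eq:expansion} gives
\[
 \Psi_j(\alpha)=\sum_\beta\frac{n_\beta}{n_\alpha}-e_j=0,
\]
since the sum has $e_j$ terms and all multiplicities equal one. Thus
$\Psi_j$ has at least $d$ zeros, and
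\begin{equation}\label{eq:squeeze}
 e_j\le d\le2e_j-b_j-c_j\qquad(j=3,4).
\end{equation}
In particular, $(b_j+c_j)/e_j\le1$ for $j=3,4$. By \eqref{eq:balance},
the sum of these two quotients is $2+(b_2+c_2)/e_2$. Consequently
$b_2=c_2=0$, and \eqref{eq:squeeze} consists of equalities.

The vanishing of $b_2$ and $c_2$ says that $z_1$ and $z_2$ share no zero
and no pole. Since $e_j=d$ for $j=3,4$, the norm $R_j(z_1)$ is the
product of all roots of $A_j(z)=p$. It is therefore a rational function
of $p$, of degree one, with its zero at $m$ and its pole at $m+n$. Hence
$b_j=k_1$ and $c_j=l_1$, and \eqref{eq:balance} gives $k_1=l_1=n/2$.

At a zero of $z_1$, \eqref{eq:divisors} and \eqref{eq:orders} show that
$1/k_1$ equals $1/k_3$ or $2/k_3$. So $k_3\ge n/2$, and similarly
$l_3\ge n/2$. Both polynomials therefore have quadratic type.
\end{proof}

\section{Degrees of correspondences}\label{sec:degrees}

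With multiple zeros, the values $\Psi_j(\alpha)$ need not vanish. We use
instead the fact that the tangent directions in \eqref{eq:expansion} are
given by pairs of positive integers of average size $n/d$.

\begin{lemma}\label{lem:degree}
Let $u,v$ be roots as in Section~\ref{sec:divisors}. If $v/u$ is
nonconstant, then
\[
 \frac{d}{e(u,v)}\le\frac{9n^2}{d^2}.
\]
\end{lemma}

\begin{proof}
Put $e=e(u,v)$, and let $F(U,V)$ be an irreducible polynomial with
$F(u,v)=0$. It has degree $e$ in each variable. For positive integers
$a,b$, set
\[
 F_{a,b}=aU\frac{\partial F}{\partial U}+bV\frac{\partial F}{\partial V}.
\]
Suppose that $F$ divides $F_{a,b}$. Comparing $F_{a,b}(u,v)=0$ with the
differential of $F(u,v)=0$ gives $b\,du/u=a\,dv/v$ on $Y$. Then $u^b/v^a$
is constant. As $u$ and $v$ have equal degree, $a=b$ and $v/u$ is
constant, contrary to assumption. B\'ezout's theorem on
$\Chat\times\Chat$ now bounds the number of common zeros of $F$ and
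$F_{a,b}$ by $2e^2$.

Differentiate $F(u,v)=0$ with respect to $1/p$ at a pole of $p$. By
\eqref{eq:expansion}, the result is $F_{n_\alpha,n_\beta}(\alpha,\beta)=0$.
So each pair of multiplicities occurs at no more than $2e^2$ of the $de$
poles. There are at most $t^2/2$ pairs of positive integers with sum at
most $t$. Thus $n_\alpha+n_\beta>t$ at no fewer than $de-e^2t^2$ poles.

The sum of $n_\alpha+n_\beta$ over all the poles is $2en$. With
$T=\sqrt{d/e}$, we obtain
\[
 2en\ge\int_0^T(de-e^2t^2)\,dt=\frac23\,deT.
\]
Hence $T\le3n/d$.
\end{proof}

\section{The multiplicative rank}\label{sec:rank}

Let $\rho(f)$ be the dimension of the real span of the divisors of the
$d$ roots of $A_f(z)=p$. Equivalently, it is the rank of the
multiplicative group they generate modulo constants. It depends only on
$f$, and $\rho(f)\ge1$. A nontrivial relation makes this rank small.

\begin{proposition}\label{prop:upper}
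If there is a nontrivial relation between $f$ and some $g$, then
$\rho(f)\le108\,n^2/d^2$.
\end{proposition}

\begin{proof}
From $\{1,2,3,4\}$, remove the index $2$ if $z_2/z_1$ is constant, and the
index $4$ if $z_4/z_3$ is constant. On the remaining set $J$, the
functions $z_i$ are pairwise nonproportional, and
\[
 \sum_{i\in J}\lambda_i\operatorname{div}z_i=0,\qquad
 \lambda_i\in\{\pm1,\pm2\}.
\]

Let $E_i\subset\R^G$ be the $d$-dimensional space of functions that are
constant on each coset $\gamma H_i$. The orthogonal projection $\Pi_i$
onto $E_i$ has matrix entry $1/|H_i|$ at $(\gamma,\gamma')$ if
$\gamma^{-1}\gamma'\in H_i$, and zero otherwise. Therefore
\[
 \tr(\Pi_i\Pi_j)=\frac{|G|\,|H_i\cap H_j|}{|H_i|\,|H_j|}
 =\frac{d}{e(z_i,z_j)}.
\]
The positive semidefinite operator $\Pi=\sum_{i\in J}\Pi_i$ has image
$\sum_{i\in J}E_i$ and trace $D=|J|d$. Also $\tr\Pi^2=D+S$, where
\[
 S=\sum_{\substack{i,j\in J\\ i\ne j}}\frac{d}{e(z_i,z_j)}
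 \le12\cdot\frac{9n^2}{d^2}
\]
by Lemma~\ref{lem:degree}. The Cauchy--Schwarz inequality for the
eigenvalues gives
\[
 \operatorname{rank}\Pi\ge\frac{D^2}{D+S}\ge D-S.
\]
Hence the kernel of the map
\[
 \bigoplus_{i\in J}E_i\longrightarrow\R^G,\qquad
 (\varphi_i)\longmapsto\sum_{i\in J}\lambda_i\varphi_i,
\]
has dimension at most $S$.

Every $x\in X$ gives an element of this kernel, namely
$\varphi_i(\gamma)=\ord_x(\gamma z_i)$. The components $\varphi_1$ are the
rows of the matrix $(\ord_x(\gamma z_1))_{x,\gamma}$, whose columns are
the divisors of the roots. They span a space of dimension $\rho(f)$, so
$\rho(f)\le S$.
\end{proof}

We now give two lower bounds, valid for every $f$ as in \eqref{eq:f}.

\begin{lemma}\label{lem:gap-rank}
One has $\rho(f)\ge d/\min(k,l)$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the ramification index of $X$ over $m$, so that the
fiber has $|G|/\epsilon$ points. A root of $A_f(z)=p$ has degree $|G|/d$
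and zeros of order $\epsilon/k$. It thus vanishes on a proportion $k/d$
of the fiber. By transitivity, each point of the fiber is a zero of some
root. If the divisors of $\rho(f)$ roots form a basis of the span, then
these roots alone must account for every point. Hence $\rho(f)k/d\ge1$.
The fiber over $m+n$ gives $\rho(f)l/d\ge1$.
\end{proof}

The second bound does not involve the gaps. It uses the genus-zero case
of \cite[Theorems~1.1 and~1.2]{NZ}. A rational function is
\emph{indecomposable} if it is not a composite of two rational functions
of degree at least two.

\begin{theorem}[Neftin--Zieve]\label{thm:NZ}
There is a constant $t_0$ such that the monodromy group $\Gamma$ of an
indecomposable rational function of degree $t\ge t_0$ is of one of the
following kinds:
\begin{enumerate}
\item $\Alt(q)$ or $\Sym(q)$ acting on $\{1,\dots,q\}$, with $t=q$;
\item $\Alt(q)$ or $\Sym(q)$ acting on two-element subsets, with
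$t=q(q-1)/2$;
\item $\Alt(q)^2\le\Gamma\le\Sym(q)^2\rtimes C_2$ acting on
$\{1,\dots,q\}^2$, with $t=q^2$;
\item $\Gamma\le C_q^{\,i}\rtimes C_j$, with $t=q^i$, $q$ prime, $i\le2$
and $j\le6$.
\end{enumerate}
\end{theorem}

We enlarge $t_0$, if necessary, so that $t_0\ge49$.

\begin{lemma}\label{lem:general-rank}
One has $\rho(f)\ge d^3/(9t_0\mu n^2)$.
\end{lemma}

\begin{proof}
Write $f(z)=z^mh(z^\mu)$, so that $A_f(z)=m+\mu A_h(z^\mu)$. The roots of
$A_h(y)=(p-m)/\mu$ are the $\mu$th powers of the roots of $A_f(z)=p$.
Passing from $f$ to $h$ therefore preserves $\rho$, and it divides $d$,
$n$ and $\mu$ by $\mu$. So we may assume $\mu=1$. The case $d=1$ is
clear, so let $d\ge2$.

Distinct roots now have distinct divisors. Indeed, $A_f(\omega z)=A_f(z)$
implies $f(\omega z)=\omega^mf(z)$. Then $\omega^j=1$ whenever $a_j\ne0$,
so $\omega=1$.

Write $A_f=B\circ W$ with $W$ indecomposable of degree $t\ge2$, and fix a
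root $u$. The $t$ solutions $v$ of $W(v)=W(u)$ are roots of $A_f(z)=p$.
The group $\Gal(L/\C(W(u)))$ permutes them through the monodromy group
$\Gamma$ of $W$. Its action on the span of their divisors is a faithful
representation of $\Gamma$, of dimension at most $\rho(f)$. The orbit of
$v$ under the stabilizer of $u$ has length $e(u,v)$.

We claim that $e(u,v)\le t_0\rho(f)$ for some $v\ne u$. This is clear if
$t<t_0$. In case~4 of Theorem~\ref{thm:NZ}, the stabilizer has order at
most six. In cases~1--3 it has an orbit, other than $\{u\}$, of length at
most $2(q-1)$: change one point, one element of the subset, or one
coordinate. In these cases $\Gamma$ contains $\Alt(q)$ with $q\ge7$. Every
faithful real representation of that group has dimension at least $q-1$,
so the orbit has length at most $2\rho(f)$. This proves the claim.
Lemma~\ref{lem:degree} gives $e(u,v)\ge d^3/(9n^2)$, and the result
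follows.
\end{proof}

Set $C=972\,t_0$. Proposition~\ref{prop:upper} and the two lower bounds
combine as follows.

\begin{proposition}\label{prop:many}
If $f$ satisfies \textup{(ii)} or \textup{(iii)}, then every relation
between $f$ and a non-monomial polynomial is trivial.
\end{proposition}

\section{Common zeros and finiteness}\label{sec:endpoints}

Suppose that the four functions in a relation vanish at a point $x_0$.
Comparing orders there gives $k_1=k_3$. By \eqref{eq:orders}, all zeros
of all the $z_i$ then have the same order. The zero set of $z_i$ is
$\Sigma_i=H_ix_0$, and \eqref{eq:divisors} becomes an identity of
indicator functions:
\begin{equation}\label{eq:indicator}
 1_{\Sigma_1}+1_{\Sigma_2}=1_{\Sigma_3}+1_{\Sigma_4}.
\end{equation}
A common pole likewise gives $l_1=l_3$ and the corresponding identity for
the sets of poles.

\begin{proposition}\label{prop:gap-one}
If $k=1$, every relation with a common zero is trivial. If $l=1$, every
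relation with a common pole is trivial.
\end{proposition}

\begin{proof}
Let $k=1$. Near $x_0$, each $z_i$ is a single-valued function of $p$, so
the stabilizer of $x_0$ lies in $H_i$. Thus $\gamma x_0\in\Sigma_i$
exactly when $\gamma\in H_i$, and \eqref{eq:indicator} gives
\[
 1_{H_1}+1_{H_2}=1_{H_3}+1_{H_4}.
\]
In particular, $H_1\subset H_3\cup H_4$. No group is the union of two
proper subgroups, and the $H_i$ have equal order. After interchanging the
indices $3$ and $4$ if necessary, we get $H_1=H_3$ and then $H_2=H_4$.

Hence $z_3$ and $z_4$ are M\"obius functions of $z_1$ and $z_2$,
respectively. The common zero and \eqref{eq:relation} give
\[
 z_3=\frac{z_1}{a+bz_1},\qquad z_4=\frac{z_2}{a'+b'z_2},\qquad
 (a+bz_1)(a'+b'z_2)=1.
\]
If $b=0$, the relation is trivial. Otherwise the last equation makes all
four functions M\"obius functions of $z_1$. On the $z_1$-sphere they have
the same zero, and the pole of $z_1$ is the pole of $z_3$ or of $z_4$.
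That function is a constant multiple of $z_1$.

For $l=1$, apply the same argument to the reciprocals $1/z_i$.
\end{proof}

\begin{proposition}\label{prop:finite}
The polynomials $g$ with $M_g=M_f$ form finitely many equivalence
classes.
\end{proposition}

\begin{proof}
Let $L_0$ be the splitting field of $A_1(z)=p$ and $A_2(z)=p$, and let
$X_0$ be its Riemann surface. They depend only on $f$. Take $g$ with
$M_g=M_f$ that is not equivalent to $f$. By Lemma~\ref{lem:relation}(b),
it has the same $m,n,k$ and $l$ as $f$. The group $K=\Gal(L/L_0)$ is
normal in $G$.

Choose a relation with a common zero $x_0$. Since $K$ fixes $z_1$ and
$z_2$, we have $Kx_0\subset\Sigma_1\cap\Sigma_2$. By
\eqref{eq:indicator}, $Kx_0\subset\Sigma_3$, and so
\[
 K\Sigma_3=KH_3x_0=H_3Kx_0\subset\Sigma_3.
\]
By normality, the zero set of every root of $A_g(z)=p$ is $K$-invariant.
A relation with a common pole proves the same for the sets of poles.

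Fix one such root $w$. Its zeros and poles are the full preimages of two
subsets of $X_0$, lying in the fibers over $m$ and $m+n$. There are
finitely many such pairs of subsets. Suppose that $(g,w)$ and
$(\tilde g,\tilde w)$ give the same pair. On a common covering surface of
$X_0$, the functions $w$ and $\tilde w$ have equal divisors by
\eqref{eq:orders}. Thus $\tilde w=\omega w$ and
$\tilde g(\omega z)=\lambda g(z)$ for some $\omega,\lambda\in\Cs$. It
follows that $M_f(|\omega|r)=|\lambda|M_f(r)$ for all $r$. Letting $r$
tend to $0$ and to $\infty$ gives $|\lambda|=|\omega|^m=|\omega|^{m+n}$.
Hence $|\omega|=|\lambda|=1$, and $\tilde g$ is equivalent to $g$.
\end{proof}

\section{Uniqueness, counting and sharpness}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
An inequivalent $g$ would give a nontrivial relation by
Lemma~\ref{lem:relation}(a). Propositions~\ref{prop:simple}
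and~\ref{prop:many} exclude this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g$ is entire and $M_g=M_f$, then $g$ is a polynomial by Cauchy's
estimates. Suppose that it is not equivalent to $f$.
Lemma~\ref{lem:relation}(b) gives a nontrivial relation with a common
zero and one with a common pole. This contradicts
Proposition~\ref{prop:simple} in case (i), Proposition~\ref{prop:many} in
cases (ii) and (iii), and Proposition~\ref{prop:gap-one} in case (iv).
The last assertion is Proposition~\ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The $\mu$th roots of unity act freely on $\mathcal M_f(r)$, so $\mu$
divides $\nu_f(r)$. If $f$ has quadratic type, then
$\nu_f(r)\le n\le2\mu$. Otherwise every relation between $f$ and itself
is trivial.

On an interval of Lemma~\ref{lem:curves}, fix a maximum curve $z(r)$. By
\eqref{eq:trivial}, every maximum curve there is either $\omega z(r)$
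with $f(\omega z)/f(z)$ constant, or $\overline{\omega z(r)}$ with
$f^\sharp(\omega z)/f(z)$ constant. The first condition says that
$\omega^\mu=1$. The quotient of two solutions of the second is a $\mu$th
root of unity. So there are at most $2\mu$ curves.
\end{proof}

\begin{example}[The quadratic exception]\label{ex:quadratic}
For real $b$, let
\[
 f_b(z)=\frac{1+2bz-z^2}{\sqrt{1+b^2}}.
\]
A direct expansion gives
\[
 |f_b(re^{i\theta})|^2
 =(1+r^2)^2-\frac{\bigl(2r\cos\theta-b(1-r^2)\bigr)^2}{1+b^2}.
\]
Thus $M_{f_b}(r)=1+r^2$ whenever $|b(1-r^2)|\le2r$. The polynomials $f_b$
with $0\le b\le1$ have simple zeros and the same maximum modulus on
$[1/2,2]$. They are pairwise inequivalent, since the values $|f_b(0)|$
differ.
\end{example}

\begin{example}[Sharpness for multiple zeros]\label{ex:sharp}
For coprime integers $0<a<b$, put $x=b/(b-a)$ and $y=a/(b-a)$. Then
$ax=by$ and $x-y=1$, so
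\[
 a|1-xz|^2+b|1+yz|^2=(a+b)(1+xy|z|^2).
\]
The weighted arithmetic--geometric mean inequality gives
\[
 |1-xz|^{2a}\,|1+yz|^{2b}\le(1+xy|z|^2)^{a+b}.
\]
Equality holds when $|1-xz|=|1+yz|$. This is the circle $|z-1|=1$,
whatever $a$ and $b$ are. Fix $N\ge2$ and form the products
\[
 f(z)=\prod(1-xz)^{2a}(1+yz)^{2b},\qquad
 g(z)=\prod(1+xyz^2)^{a+b}
\]
over all such pairs with $b\le N$. Then $M_f(r)=g(r)=M_g(r)$ for
$0<r\le2$.

The zeros of $f$, counted with multiplicity, have sum
$\sum2(b-a)(a/b-b/a)<0$. Hence $l=1$ for $f$, and $f$ is not equivalent
to the even polynomial $g$. Different pairs give different zeros, so $d$
is at least a positive constant times $N^2$, while $n\le2Nd$. Therefore
\[
 d^3\ge c\min(k,l)\,n^2
\]
with an absolute constant $c>0$, for arbitrarily large $n$. So
Theorem~\ref{thm:interval} becomes false if the constant in (iii) is made
small enough. The example also shows that (iv) cannot be added to the
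hypotheses of that theorem.
\end{example}

\section{Relation to earlier work and the remaining case}\label{sec:scope}

The identity \eqref{eq:slope} and the computation for quadratics are
classical. The correspondence $A_f(z)=A_{f^\sharp}(w)$, with product
coordinate $zw$, is the one used by Li \cite{Li}, who bounds its fibers
for a single function. The question here is whether one component of its
image determines the polynomial. Linear relations between branches of an
algebraic function have been studied through monodromy in work on moment
problems \cite{PM,GP}. The trace estimate in Proposition~\ref{prop:upper}
is a standard way to bound a rank; compare \cite{BDWY}.

A polynomial counterexample to Blumenthal's conjecture would have to have
a multiple nonzero zero and satisfy
\[
 a_1=a_{n-1}=0,\qquad d^5\le C\mu n^4,\qquad d^3\le108\min(k,l)\,n^2.
\]
For such polynomials we obtain only finiteness. Example~\ref{ex:sharp}
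shows that no argument confined to small radii can prove the conjecture
for all polynomials.

\end{document}
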